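\documentclass[nofootinbib,twocolumn,prd]{revtex4-1}
\usepackage{amsmath,amssymb,bm,slashed}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\begin{document}

\title{Spins change the scaling of fifth forces from QCD axions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the force of order $1/f^4$ that axion exchange induces between two bodies with a general spin response. We recover the known $1/r^3$ potential between nucleons, but the other two terms in current use have to be replaced. The interference of linear and quadratic axion couplings gives an attractive potential $V(r)\sim 1/r^4$, larger than the published $1/r^5$ result by a factor $\pi m r/6$ for a fermion of mass $m$. The repulsive, spin-independent $1/r^5$ potential attributed to shift-symmetric couplings vanishes. The $1/r^4$ term grows with the square of the number of aligned spins, so that a magnet attracts unpolarised matter without CP violation or an axion background. For parallel plates we sum this force and the $1/r^3$ force to all orders in the density. For a meV axion with electron coupling $c_e$ the new force is larger by a factor of at least $10^7c_e^2$, at any decay constant $f$ for which matter does not destabilise the axion.
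\end{abstract}

\maketitle

\section{Introduction}

A light pseudoscalar couples to spin, and the force it mediates at tree level averages to zero between unpolarised bodies~\cite{Moody}. A spin-independent force requires two axions and is of order $1/f^4$ in the decay constant~\cite{Grifols}. For derivative couplings Ferrer and Grifols obtained a repulsive potential $V(r)\sim1/r^5$~\cite{FG}. Bauer and Rostagni pointed out that the QCD axion also couples quadratically to nucleons, which leads to a much larger, attractive potential $V(r)\sim 1/r^3$~\cite{BR}. They found that the interference between the two couplings falls off as $1/r^5$, and concluded that probes involving leptons see only a $1/r^5$ potential. This work has since been applied to further experiments~\cite{BCR} and extended to axion backgrounds~\cite{GYZ} and to many axions~\cite{BCE}. The most complete expression we know of, Eq.~(6) of Ref.~\cite{BCE}, retains the same three terms.

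In this letter we show that the interference term scales as $1/r^4$ and that the shift-symmetric $1/r^5$ term is absent. We establish each statement in two independent ways and identify the step at which the earlier calculations differ. The $1/r^4$ term is classical, and amplitudes from different spins add before they are squared. Near a magnetised body it therefore replaces the $1/r^3$ potential as the dominant axion force on unpolarised matter, by many orders of magnitude.

Several ingredients have counterparts elsewhere. The two-pion exchange potential contains a term with the same radial form as our interference term, and has no static isoscalar central term of order $g_A^4$~\cite{KBW}. The force between two spins and a third particle is the analogue of one term in the three-nucleon force~\cite{FHK}. A similar triangle contribution is known for bosons with a scalar coupling~\cite{Aldaihan}. Our methods are those of the theory of dispersion forces~\cite{Lifshitz,McLachlan}, which have been applied to quadratically coupled scalars in Ref.~\cite{BraxFichet}. To our knowledge the corrected axion potential, its form for a general spin response, and the coherent force with its bound relative to the $1/r^3$ force are new.

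We define the couplings in Section~\ref{sec:int}, obtain the potential in Section~\ref{sec:pot}, and compare the forces between macroscopic bodies in Section~\ref{sec:macro}.

\section{Linear and quadratic axion interactions}
\label{sec:int}

Below the QCD scale we use the CP-conserving Lagrangian
\begin{align}\label{eq:L}
\mathcal L&=\frac12(\partial a)^2-\frac{m_a^2}{2}a^2\notag\\
&\quad+\sum_\psi\Big[\frac{c_\psi}{2f}\,\partial_\mu a\,\bar\psi\gamma^\mu\gamma_5\psi+\frac{\mu_\psi}{2f^2}\,a^2\,\bar\psi\psi\Big].
\end{align}
The decay constant is normalised such that $\theta=a/f$ is the QCD angle, and $m_a$ is kept as a free parameter. The couplings $c_\psi$ respect the shift symmetry and the couplings $\mu_\psi$ break it.

For nucleons $\mu_N$ follows from the $\theta$-dependence of the nucleon mass. Averaged over isospin,
\begin{align}
\mu_N\simeq\frac{m_um_d}{(m_u+m_d)^2}\,\sigma_{\pi N}\simeq13~\text{MeV},
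\end{align}
where we use $\sigma_{\pi N}\simeq59$~MeV~\cite{sigma} and $m_u/m_d\simeq0.47$. Electrons acquire a quadratic coupling at two loops~\cite{Kim,Beadle}, and the estimate of Ref.~\cite{Kim} corresponds to $\mu_e\simeq0.6$~eV. Both are positive. Axion self-interactions do not contribute to the spin-independent force at order $1/f^4$, and operators such as $(\partial a)^2\bar NN/(f^2\Lambda)$ give corrections with additional powers of $1/(\Lambda r)$.

For slow particles at positions $\bm x_j$ the interaction Hamiltonian is
\begin{align}\label{eq:H}
H=-\sum_j\Big[\frac{c_j}{2f}\,\bm\sigma_j\cdot\nabla a(\bm x_j)+\frac{\mu_j}{2f^2}\,a^2(\bm x_j)\Big].
\end{align}
The exchanged axions have energies of order $1/r$, so recoil and relativistic corrections to the potential form a series in $1/(m_jr)$. Every term of the potential that does not depend on the fermion masses is therefore fixed by~\eqref{eq:H}. On dimensional grounds this includes the terms $\mu c^2/(f^4r^4)$ and $c^4/(f^4r^5)$.

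\section{The two-axion potential}
\label{sec:pot}

Consider two bodies $i=1,2$ at fixed positions, each small compared with their distance $r$. They can be single fermions or composite systems. Body $i$ couples to the axion through $\mu_i=\sum_{j\in i}\mu_j$ and $\bm S_i=\sum_{j\in i}c_j\bm\sigma_j$. We compute the free energy at temperature $T$, which will also give an unambiguous definition of the spin-independent potential. For an unpolarised, isotropic body $\langle\bm S_i\rangle=0$ and
\begin{align}\label{eq:chi}
\int_0^{1/T}\!\!d\tau\,e^{i\omega_n\tau}\langle S_i^k(\tau)S_i^l(0)\rangle=\delta^{kl}\chi_i(\omega_n),
\end{align}
with $\omega_n=2\pi nT$. Inserting energy eigenstates writes $\chi_i$ as a sum of terms $(1-e^{-\Delta/T})\Delta/(\Delta^2+\omega_n^2)$ with non-negative weights, where $\Delta$ is an energy difference. Hence $\chi_i\geq0$.

We average over the internal states of body $i$ in the Euclidean path integral. With $a(\tau)=T\sum_na_ne^{-i\omega_n\tau}$, the cumulant expansion gives a factor $e^{W_i}$ with
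\begin{align}
W_i=\frac{T}{2f^2}\sum_n\Big[\mu_i|a_n|^2+\frac{\chi_i(\omega_n)}{4}|\nabla a_n|^2\Big]_{\bm x_i}\!+O(f^{-3}).
\end{align}
There is no term of order $1/f$. The interaction free energy at order $1/f^4$ is therefore the connected correlator $F=-T\langle W_1W_2\rangle_c$. The propagator is $\langle a_n(\bm x_1)a_{-n}(\bm x_2)\rangle=Y_n/T$, where
\begin{align}
Y_n=\frac{e^{-y_n}}{4\pi r},\qquad y_n=r\sqrt{m_a^2+\omega_n^2}.
\end{align}
The two Wick contractions give
\begin{align}
F=-\frac{T}{2f^4}\sum_n\Big[&\mu_1\mu_2Y_n^2+\frac{\mu_1\chi_2+\mu_2\chi_1}{4}(\nabla Y_n)^2\notag\\
&+\frac{\chi_1\chi_2}{16}(\partial_k\partial_lY_n)^2\Big].
\end{align}
Using $(\partial_k\partial_lY)^2=Y''^2+2(Y'/r)^2$ we obtain
\begin{align}\label{eq:master}
F=-\frac{T}{32\pi^2f^4}&\sum_ne^{-2y_n}\bigg[\frac{\mu_1\mu_2}{r^2}+\frac{\chi_1\chi_2}{16\,r^6}\,\mathcal Q(y_n)\notag\\
&+\frac{\mu_1\chi_2+\mu_2\chi_1}{4\,r^4}(1+y_n)^2\bigg],
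\end{align}
with $\mathcal Q(y)=6+12y+10y^2+4y^3+y^4$ and $\chi_i=\chi_i(\omega_n)$. For $\mu_i\geq0$ each term is negative and increases with $r$. At this order the force between unpolarised static bodies in equilibrium is never repulsive, whatever their internal structure.

For a single fermion the spin does not evolve in the absence of the axion, so that
\begin{align}\label{eq:free}
\chi_i(\omega_n)=\frac{c_i^2}{T}\,\delta_{n0}.
\end{align}
The spin-independent potential $V$ is the trace part of the spin Hamiltonian, that is, the mean of the four energy levels $E_\alpha(r)$ of the two spins. When thermal axions are negligible,
\begin{align}\label{eq:cumulant}
F=-T\ln\Big[\frac14\sum_\alpha e^{-E_\alpha/T}\Big]=V-\frac{\text{tr}\,V_{1a}^2}{8T}+O(f^{-6}),
\end{align}
where $V_{1a}=(c_1c_2/4f^2)\,\sigma_1^k\sigma_2^l\,\partial_k\partial_lY_0$ is the traceless one-axion potential. We can thus read off $V$ as the $T$-independent part of~\eqref{eq:master} at low temperature.

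In the $\mu_1\mu_2$ term the sum becomes an integral, and $\int d\omega\,e^{-2r\sqrt{m_a^2+\omega^2}}=2m_aK_1(2m_ar)$. The $\mu\chi$ term is independent of $T$. The $\chi_1\chi_2$ term equals
\begin{align}\label{eq:keesom}
-\frac{c_1^2c_2^2}{32f^4T}(\partial_k\partial_lY_0)^2=-\frac{\text{tr}\,V_{1a}^2}{8T},
\end{align}
which is exactly the second term in~\eqref{eq:cumulant} and leaves nothing for $V$. With $x_a=2m_ar$ the complete static potential is
\begin{align}\label{eq:V}
V(r)=&-\frac{\mu_1\mu_2}{64\pi^3f^4}\,\frac{x_aK_1(x_a)}{r^3}\notag\\
&-\frac{\mu_1c_2^2+\mu_2c_1^2}{128\pi^2f^4}\,\frac{(1+m_ar)^2e^{-2m_ar}}{r^4}.
\end{align}
The first line is the result of Ref.~\cite{BR}.

The second line is missing from Refs.~\cite{BR,BCE}. In Appendix~\ref{app:A} we compute the corresponding spectral density for arbitrary fermion and axion masses. For $m_a=0$ its expansion gives
\begin{align}\label{eq:mixed}
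V_{\mu_1c_2^2}=-\frac{\mu_1c_2^2}{128\pi^2f^4r^4}\Big[1-\frac{6}{\pi m_2r}+\dots\Big].
\end{align}
The second term in the bracket is the published $1/r^5$ potential, which is thus a recoil correction to a larger term of the opposite sign. In Ref.~\cite{BR} one class of terms in the expansion in the momentum transfer is discarded, on the assumption that it cancels against iterated one-axion exchange. That iteration is proportional to $c_1^2c_2^2$ and cannot cancel a term proportional to $\mu_1c_2^2$. As a further check, the replacements $\mu\to-4c_1^{\pi N}m_\pi^2$, $c\to g_A$, $f\to f_\pi$, $m_a\to m_\pi$ and a factor 3 for isospin turn the second line of~\eqref{eq:V} into the known $c_1^{\pi N}g_A^2$ term of the two-pion potential~\cite{KBW}.

For an electron and a nucleon with $m_ar\ll1$, the new term exceeds the published one by $\pi m_er/6$, which is 72 at the Bohr radius. It also exceeds the $1/r^3$ term induced by $\mu_e$ for
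\begin{align}
r<\frac{\pi c_e^2}{2\mu_e}\simeq0.5\,c_e^2~\mu\text{m}.
\end{align}
For $|c_e|\gtrsim10^{-2}$ the leading spin-independent axion potential in hydrogen is therefore $1/r^4$. The effect is still too small for spectroscopy. With $\langle r^{-4}\rangle=(m_e\alpha)^4/24$, the $2P$ level moves by $-2\times10^{-5}\,c_e^2\,(\text{GeV}/f)^4$~Hz.

Equation~\eqref{eq:V} contains no term proportional to $c_1^2c_2^2$, for any axion mass. This contradicts the potential $3c_1^2c_2^2/(128\pi^3f^4r^5)$ of Refs.~\cite{FG,BR,BCE}. In Appendix~\ref{app:B} we show that the covariant calculation of Ref.~\cite{FG} also gives zero once its spinor bilinears are expanded to the required order. Terms of order $1/(f^4r^5)$ survive only in the spin-dependent potential. Any spin-independent remainder is at most of order $c_1^2c_2^2/(f^4mr^6)$. At that order the potential depends on how one-axion exchange is continued off shell, as it does for pions~\cite{Friar}, and we do not compute it.

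A shift-symmetric axion does produce a force between unpolarised bodies, given by the $\chi_1\chi_2$ term in~\eqref{eq:master}. For thermalised free spins and $m_ar\ll1$ it is the analogue of the Keesom interaction,
\begin{align}
F=-\frac{3c_1^2c_2^2}{256\pi^2f^4\,T\,r^6}.
\end{align}
It is attractive and is controlled by the spin susceptibility of the material. Limits obtained by summing the $1/r^5$ potential over all nucleons of a test mass do not apply.

\section{Forces between magnets and unpolarised matter}
\label{sec:macro}

The $1/r^4$ potential has a simple origin. A spin density $\bm s=\sum_j\bm\sigma_j\delta^3(\bm x-\bm x_j)$ with coupling $c$ sources the static field
\begin{align}\label{eq:abar}
\bar a(\bm x)=\frac{c}{2f}\int d^3y\;\bm s(\bm y)\cdot\nabla_y\frac{e^{-m_a|\bm x-\bm y|}}{4\pi|\bm x-\bm y|},
\end{align}
and by~\eqref{eq:H} a nucleon in this field has energy $-\mu_N\bar a^2/(2f^2)$. For one spin, $(\bm\sigma\cdot\hat{\bm r})^2=1$ and we recover~\eqref{eq:V}. For many spins the cross terms form a three-body potential of the same order $1/f^4$. They cancel the force from paired spins and enhance the force from aligned ones. A source of $N_s\gg1$ aligned spins, small compared with $r$ and $1/m_a$, gives
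\begin{align}\label{eq:coherent}
V(\bm r)=-\frac{\mu_Nc^2N_s^2\cos^2\vartheta}{128\pi^2f^4}\,\frac{(1+m_ar)^2e^{-2m_ar}}{r^4},
\end{align}
where $\vartheta$ is the angle between $\bm r$ and the polarisation. The $1/r^3$ potential of the same source is only linear in its number of nucleons.

To compare the two forces we consider half-spaces with nucleon densities $n_1$ and $n_2$, separated by a gap $\ell$. The first carries a fixed spin density $n_s$ normal to its surface, and the second is unpolarised. We assume that there is no axion background. Inside the bodies the squared axion mass is $m_a^2-M_i^2$, with
\begin{align}
M_i^2=\frac{\mu_Nn_i}{f^2}.
\end{align}
For $M_i>m_a$ the state $a=0$ is unstable~\cite{HookHuang,BCR}, and no expansion around it is valid, including a sum over pair potentials. We therefore take $M_i<m_a$. The canonical QCD axion satisfies this by a wide margin in ordinary matter.

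The action is quadratic in $a$, and in Appendix~\ref{app:C} we obtain the pressure $P=P_\text{pol}+P_\text{vac}$ to all orders in $M_i$. With $x=2m_a\ell$ and
\begin{align}\label{eq:R}
R_i(\kappa)=\frac{M_i^2}{\big(\kappa+\sqrt{\kappa^2-M_i^2}\,\big)^2},
\end{align}
the polarisation contributes
\begin{align}\label{eq:Ppol}
P_\text{pol}=-\frac{c^2n_s^2}{8f^2}\,\frac{(1+R_1)^2R_2\,e^{-x}}{(1-R_1R_2\,e^{-x})^2}\bigg|_{\kappa=m_a}.
\end{align}
The vacuum pressure $P_\text{vac}$ is the resummed form of the $1/r^3$ force. Both are attractive, and they obey
\begin{align}
|P_\text{pol}|&\geq\frac{c^2n_s^2M_2^2}{32f^2m_a^2}\,e^{-x},\label{eq:lower}\\
|P_\text{vac}|&\leq\frac{M_1^2M_2^2}{32\pi^2}K_0(x)<\frac{m_a^4}{32\pi^2}K_0(x).\label{eq:upper}
\end{align}
The last inequality shows that the $1/r^3$ force cannot be increased indefinitely by lowering $f$. In the ratio the decay constant drops out,
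\begin{align}\label{eq:ratio}
\frac{P_\text{pol}}{P_\text{vac}}\geq\frac{\pi^2c^2n_s^2}{\mu_Nn_1m_a^2}\,\frac{e^{-x}}{K_0(x)}.
\end{align}
For a magnet with the density of iron, $7.9~\text{g/cm}^3$, and a gap $\ell=1/(2m_a)$ this reads
\begin{align}\label{eq:number}
\frac{P_\text{pol}}{P_\text{vac}}\gtrsim10^7\,c^2\Big(\frac{n_s}{10^{23}\,\text{cm}^{-3}}\Big)^2\Big(\frac{\text{meV}}{m_a}\Big)^2.
\end{align}
The reference value of $n_s$ is typical of electrons in a saturated ferromagnet. For an axion that couples only to gluons the source has to be polarised nuclei, and at $m_a=1$~meV the new force dominates once $|c|\,n_s\gtrsim3\times10^{19}~\text{cm}^{-3}$.

As an example we take $m_a=1$~meV, $\ell=0.1$~mm, $n_s=10^{23}~\text{cm}^{-3}$ polarised electrons, and a tungsten test mass of density $19.3~\text{g/cm}^3$. Stability requires $f>1.1$~TeV, and we find
\begin{align}
|P_\text{vac}|&<3\times10^{-14}~\text{Pa},\notag\\
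|P_\text{pol}|&\geq1.6\times10^{-7}~\text{Pa}\times c_e^2\Big(\frac{\text{TeV}}{f}\Big)^4.
\end{align}
The Newtonian pressure between layers of these materials of thickness $1/m_a$ is $2.5\times10^{-9}$~Pa. The $1/r^3$ force stays about five orders of magnitude or more below this value for every stable $f$. For $c_e=1$ the new force exceeds it up to $f\simeq2.8$~TeV. The field is $\bar a/f\sim10^{-13}$, so terms beyond $a^2$ are negligible.

Unlike the CP-violating monopole--dipole force~\cite{Moody}, $P_\text{pol}$ is even under reversal of the spins. It cancels in measurements that compare opposite polarisations, such as the recent proposal of Ref.~\cite{Ma}. The magnetically compensated sources discussed there could be used if the polarisation is instead switched off or turned into the plane of the surface, where it does not source the field.

These numbers are a comparison of signals and not an experimental limit, which would require a study of magnetic backgrounds that are also even in the polarisation. Stellar cooling~\cite{Caputo} and the structure of white dwarfs~\cite{Balkin} constrain minimal models far more strongly than either force, and spin--spin experiments probe $c_e/f$ directly~\cite{Terrano}. For the canonical QCD axion~\eqref{eq:ratio} holds as well, but both pressures are far too small to measure.

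\section{Conclusions}

We have obtained the axion-induced interaction at order $1/f^4$ between static, unpolarised bodies in terms of their quadratic couplings and spin susceptibilities. For two fermions the static spin-independent potential consists of the $1/r^3$ term of Bauer and Rostagni and a $1/r^4$ term. The latter is the leading spin-independent interaction between electrons and nucleons at atomic distances if the axion couples to electrons at tree level. Of the two $1/r^5$ potentials in the literature, one is a recoil correction to this term and the other vanishes. Because the $1/r^4$ term is coherent in the spins of the source, a magnet attracts ordinary matter through the axion field even when CP is conserved. For a meV axion with $c_e\sim1$ this force is at least seven orders of magnitude stronger than the $1/r^3$ force between the same bodies.

\appendix

\section{}\label{app:A}

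We derive the $\mu c^2$ potential from the covariant amplitude. A fermion of mass $m$ and momentum $p$ absorbs two axions with momenta $k$ and $k'$ and leaves with momentum $p'$. For the ordering with intermediate momentum $l=p+k$, the Dirac equation gives $\slashed k\gamma_5u=(\slashed l+m)\gamma_5u$ and $\bar u'\slashed k'\gamma_5=\bar u'\gamma_5(\slashed l+m)$. Therefore
\begin{align}
\bar u'\slashed k'\gamma_5\frac{1}{\slashed l-m}\slashed k\gamma_5u=\bar u'\Big[2m-\slashed k-\frac{4m^2\slashed k}{l^2-m^2}\Big]u.
\end{align}
We define $q=k+k'$, $t=q^2$, $K=(k-k')/2$, $\bar p=(p+p')/2$ and $b=t/2-m_a^2$. Then $l^2-m^2=2\bar p\cdot K-b$ and $\bar u'\slashed qu=0$. Multiplying by $(c/2f)^2$ and adding the crossed diagram and the quadratic vertex gives
\begin{align}\label{eq:compton}
\mathcal M=\frac{1}{f^2}\,\bar u'\Big[\mu+c^2m-\frac{4c^2m^2(\bar p\cdot K)\slashed K}{4(\bar p\cdot K)^2-b^2}\Big]u.
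\end{align}

The two-axion cut in the $t$-channel gives the long-range potential~\cite{FS,FG}
\begin{align}\label{eq:disp}
V=-\frac{1}{128\pi^3r}\int_{4m_a^2}^\infty\!dt\,\sqrt{1-\frac{4m_a^2}{t}}\,\frac{\langle\mathcal M_1\mathcal M_2\rangle}{4m_1m_2}\,e^{-\sqrt t\,r}.
\end{align}
The brackets denote the average over the direction of $K$ in the rest frame of $q$. In the $\mu_1c_2^2$ term the factor $\mathcal M_1$ does not depend on $K$, and no iteration has to be subtracted. Under the average we may replace $K^\mu\to\bar p^\mu(\bar p\cdot K)/\bar p^2$, with $\bar p^2=m^2-t/4$ and $\bar u'\slashed{\bar p}u=m\bar u'u$. Moreover $(\bar p\cdot K)^2=-\bar p^2(t/4-m_a^2)\xi^2$, with $\xi$ uniform on $[-1,1]$. It follows that
\begin{align}
\Big\langle\frac{4(\bar p\cdot K)^2}{4(\bar p\cdot K)^2-b^2}\Big\rangle&=\Big\langle\frac{\xi^2}{\xi^2+\zeta^2}\Big\rangle=1-\zeta\arctan\frac1\zeta,\notag\\
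\zeta&=\frac{t-2m_a^2}{\sqrt{(t-4m_a^2)(4m^2-t)}}.
\end{align}
Thus $\langle\mathcal M\rangle=\bar u'u\,[\mu+c^2h(t)]/f^2$ with
\begin{align}\label{eq:h}
h(t)=m\,\frac{4m^2\zeta\arctan(1/\zeta)-t}{4m^2-t}.
\end{align}
This is exact in both masses for $4m_a^2<t<4m^2$, and larger $t$ contributes only terms of order $e^{-2mr}$. For $m\gg m_a,\,1/r$,
\begin{align}\label{eq:hexp}
h(t)=\frac{\pi}{4}\frac{t-2m_a^2}{\sqrt{t-4m_a^2}}-\frac{1}{4m}\Big[t+\frac{(t-2m_a^2)^2}{t-4m_a^2}\Big]+\dots
\end{align}
The expansion fails only for $t-4m_a^2\lesssim m_a^4/m^2$, which is irrelevant for $r\ll m^2/m_a^3$. We set $\bar u'u=2m$, which is accurate up to relative order $1/m^2$. With $w=\sqrt t$, the first term of~\eqref{eq:hexp} gives
\begin{align}
V&=-\frac{\mu_1c_2^2}{256\pi^2f^4r}\int_{2m_a}^\infty dw\,(w^2-2m_a^2)\,e^{-wr}\notag\\
&=-\frac{\mu_1c_2^2}{128\pi^2f^4}\,\frac{(1+m_ar)^2e^{-2m_ar}}{r^4},
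\end{align}
in agreement with~\eqref{eq:V}. The second term reproduces the interference term in the spectral density of Ref.~\cite{BCE}, including its dependence on $m_a$; the quadratic coupling defined there is $\mu/2$. For $m_a=0$ it equals $-t/(2m)$, and $\int_0^\infty dt\,t\,e^{-\sqrt tr}=12/r^4$ gives~\eqref{eq:mixed}.

\section{}\label{app:B}

We trace the origin of the $1/r^5$ potential in Ref.~\cite{FG}, using the equation numbers of its arXiv version. There $m_a=0$, $g_i=c_im_i/f$, $\bar uu=1$, and $V=(4\pi^2r)^{-1}\int dt\,\rho\,e^{-\sqrt tr}$. Odd powers of $\sqrt t$ in $\rho$ give even powers of $1/r$ and play no role here. The leading even part, from their Eqs.~(55), (58) and (69), is
\begin{align}\label{eq:rho0}
\rho_0&=\frac{g_1^2g_2^2}{8\pi}\,\bar u_1'\bar u_2'\bigg[\frac{1+\gamma_1^\mu\gamma_{2\mu}}{4m_1m_2}-\frac{\Gamma_2}{6m_1^2m_2}-\frac{\Gamma_1}{6m_1m_2^2}\notag\\
&\hspace{2.3cm}-\frac{m_1m_2+\Gamma_1\Gamma_2}{12m_1^2m_2^2}\bigg]u_1u_2,
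\end{align}
with $\Gamma_i=(m_1+m_2)\gamma_i^0-m_i$. The bracket vanishes for $\gamma_i^0\to1$ and $\bm\gamma_i\to0$. The next order is their Eq.~(76), which with the same replacements becomes
\begin{align}\label{eq:rho1}
\rho_1=\frac{g_1^2g_2^2}{128\pi m_1^2m_2^2}\,t.
\end{align}
This term alone gives $3c_1^2c_2^2/(128\pi^3f^4r^5)$.

However, the corrections to these replacements in $\rho_0$ are of the same order as $\rho_1$. They depend on $t$ as well as on the centre-of-mass momentum $\bm p$, and do not vanish when $\bm p^2\to0$ at fixed $t$. Using $\bm p\cdot\bm p'=\bm p^2+t/2$, the spin-independent parts of the bilinears, relative to $\bar u'u$, are
\begin{align}
\gamma_i^0&\to1+\epsilon_i,\qquad\epsilon_i=\frac{2\bm p^2+t}{4m_i^2},\notag\\
-\bm\gamma_1\cdot\bm\gamma_2&\to\frac{(\bm p+\bm p')^2}{4m_1m_2}=\frac{4\bm p^2+t}{4m_1m_2}.
\end{align}
To first order the bracket in~\eqref{eq:rho0} becomes
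\begin{align}
-\frac{\epsilon_1}{4m_2^2}-\frac{\epsilon_2}{4m_1^2}+\frac{4\bm p^2+t}{16m_1^2m_2^2}=-\frac{t}{16m_1^2m_2^2}.
\end{align}
The $\bm p^2$ terms cancel, and what remains is $\rho_0=-\rho_1$. The spin-independent $1/r^5$ potential vanishes for any ratio $m_1/m_2$, as found from~\eqref{eq:keesom}.

\section{}\label{app:C}

The two bodies occupy $z<0$ and $z>\ell$. Integrating the spin coupling by parts gives the source $J=\Sigma\,\delta(z)$ with $\Sigma=cn_s/(2f)$. The Gaussian integral over $a$ splits the energy per area into a source term $-\Sigma^2G(0,0)/2$ and a determinant that does not depend on $J$. Here $G$ is the Green function of $-\partial_z^2+m_a^2-M^2(z)$, and $M^2(z)$ equals $M_1^2$, $0$ and $M_2^2$ in the three regions.

Let $\kappa_i=\sqrt{m_a^2-M_i^2}$, so that $R_i(m_a)=(m_a-\kappa_i)/(m_a+\kappa_i)$. The solution that decays to the left is $e^{\kappa_1z}$. The solution that decays to the right is $e^{-m_az}+v\,e^{m_az}$ in the gap, where matching at $z=\ell$ fixes $v=R_2e^{-x}$. The jump condition at $z=0$ gives
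\begin{align}
G(0,0)=\Big[\kappa_1+m_a\frac{1-v}{1+v}\Big]^{-1}=\frac{(1+R_1)(1+v)}{2m_a(1-R_1v)}.
\end{align}
With $\partial_\ell v=-2m_av$, the pressure $(\Sigma^2/2)\,\partial_\ell G(0,0)$ is~\eqref{eq:Ppol}. Since $0\leq R_i<1$ and $R_2\geq M_2^2/(4m_a^2)$, the bound~\eqref{eq:lower} follows.

The determinant is given by the Lifshitz formula for a scalar field~\cite{Lifshitz,BraxFichet}. The energy per area is $\frac12\int\frac{d^3p}{(2\pi)^3}\ln(1-\eta)$, where $\eta=R_1(\kappa)R_2(\kappa)e^{-2\kappa\ell}$ and $\kappa=\sqrt{p^2+m_a^2}$. Hence
\begin{align}\label{eq:Pvac}
P_\text{vac}=-\frac{1}{2\pi^2}\int_0^\infty dp\,p^2\kappa\,\frac{\eta}{1-\eta}.
\end{align}
At lowest order $R_i=M_i^2/(4\kappa^2)$, and~\eqref{eq:Pvac} reduces to the pairwise sum of the first line of~\eqref{eq:V}.

To bound it we substitute $p=m_a\sinh u$. For $M_i<m_a$ we have $\sqrt{\kappa^2-M_i^2}\geq p$, and~\eqref{eq:R} gives $R_i\leq(M_i^2/m_a^2)\,e^{-2u}$. Therefore
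\begin{align}
\frac{\eta}{1-\eta}\leq\frac{M_1^2M_2^2}{m_a^4}\,\frac{e^{-4u}\,e^{-x\cosh u}}{1-e^{-4u}}.
\end{align}
The measure is $p^2\kappa\,dp=m_a^4\,e^{4u}(1-e^{-4u})^2\,du/16$, so that
\begin{align}
|P_\text{vac}|\leq\frac{M_1^2M_2^2}{32\pi^2}\int_0^\infty du\,(1-e^{-4u})\,e^{-x\cosh u}.
\end{align}
The integral is smaller than $K_0(x)=\int_0^\infty du\,e^{-x\cosh u}$, which proves~\eqref{eq:upper}.

\end{document}
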